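# Pressure of the Standard Model Near the Electroweak Phase Transition at Finite Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the pressure of the Standard Model near the electroweak crossover for lepton flavour chemical potentials as large as $\pi T$, in a neutral plasma whose hypercharge chemical potential is at most of order $g^2T$. The result is complete through order $g^{11/2}$, and we also determine the density dependent logarithms at order $g^6$. The three-loop part is obtained in closed form. It contains Yukawa, Higgs and parity-odd contributions that have no counterpart in QCD. The dynamics of the crossover enters through the same function as at zero density.

## 1 Introduction

Gynther and Vepsäläinen computed the pressure of the Standard Model through order $g^5$ close to the electroweak phase transition [1], building on their high temperature result [2]. Laine and Meyer corrected some details and carried the equation of state across the crossover with lattice input [3]; see also [4]. More recently the thermal masses have been matched at three loops [5], the four-loop vacuum counterterm of the three-dimensional theory has been found [6], and the $g^6$ term of pure Yang–Mills theory has been computed [6, 7]. This work concerns zero density.

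For QCD, Vuorinen obtained the pressure through order $g^6\ln g$ at finite chemical potentials [8]. Much less is known for the Standard Model. The role of conserved charges and of gauge neutrality is well understood [9]. Gynther constructed the three-dimensional theory at finite lepton density, including the two-loop Higgs mass without hypercharge corrections, and used it to study the phase diagram [10]. The terms of the pressure quadratic in the chemical potentials have been computed through relative order $g^2$ [11, 12, 13]. To our knowledge the three-loop pressure has not been computed at finite density.

Here we compute it without expanding in $\mu/T$, and combine it with the softer scales. As in [1], the pressure splits into a hard part $p_{\rm E}$, a part $p_{\rm M1}$ from the Debye scale and a part $p_{\rm M2}$ from the light Higgs field. The main new ingredients are the top Yukawa and Higgs–fermion terms of $p_{\rm E}$, a parity-odd term produced by the chiral couplings, and the two-loop Debye masses of all three gauge groups. The purely bosonic hard terms do not depend on the lepton chemical potentials and are taken from the literature. For the sum-integrals we use the position space method of Arnold and Zhai [14], which was extended to finite density in [8].

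Section 2 specifies the ensemble and the form of the result. Sections 3–5 treat the three scales, and Section 6 the logarithms at order $g^6$. Section 7 compares with earlier work. Explicit coefficients, matching relations and integrals are in the appendices.

## 2 Basic setting

We use the Lagrangian of [1], with Higgs potential $-\nu^2\Phi^\dagger\Phi+\lambda(\Phi^\dagger\Phi)^2$ and top Yukawa coupling $g_Y$. The other Yukawa couplings maintain chemical equilibrium and are otherwise neglected. We work in $D=d+1=4-2\epsilon$ dimensions, with $\overline{\rm MS}$ scale $\Lambda\sim2\pi T$, and count $g'^2\sim g_s^2\sim g_Y^2\sim\lambda\sim g^2$ and $\nu^2\sim g^2T^2$.

The index $\psi$ runs over the Weyl multiplets $\ell,e,Q,u,d$ of all three families. Their dimensions are $d_\psi=2,1,6,3,3$ and their hypercharges are $Y_\psi=-\frac12,-1,\frac16,\frac23,-\frac13$. The index $a=1,2,s$ labels the gauge groups, with $g_a=g',g,g_s$ and $(d_A,C_A)=(1,0),(3,2),(8,3)$.

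For each group, $c_\psi$ is the Casimir ($Y_\psi^2$ for U(1)) and $T_\psi=d_\psi c_\psi/d_A$. The same notation applies to the Higgs doublet $\phi$, so $T_\phi=\frac12,\frac12,0$. We abbreviate

$$
C_\psi=\sum_a g_a^2c_\psi,\qquad C_\phi=\tfrac14(3g^2+g'^2),\qquad C_+=C_Q+C_u,\qquad y=3g_Y^2 .
$$

Let $\mu_i$ be the chemical potentials of the conserved charges $L_i-B/3$, and $\mu_Y$ that of hypercharge. Then

$$
\mu_{\ell_i,e_i}=\mu_i+Y_\psi\mu_Y,\qquad \mu_{Q,u,d}=\mu_q+Y_\psi\mu_Y,\qquad \mu_q=-\tfrac19\sum_i\mu_i,\qquad \mu_H=\tfrac12\mu_Y . \tag{1}
$$

A constant $B_0$ is equivalent to $\mu_Y$. Following [9, 10], we compute the pressure at fixed $\mu_Y$ and omit graphs that are reducible through a $B_0$ line at zero momentum. Neutrality, $\partial p/\partial\mu_Y=0$, is imposed at the end. Since $p$ is convex in $\mu_Y$, this is a minimization.

We consider the domain

$$
|\mu_i|\lesssim\pi T,\qquad |\mu_Y|\lesssim g^2T,\qquad |\bar m^2|\lesssim g^3T^2, \tag{2}
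$$

where $\bar m^2$ is the mass parameter of the light Higgs field. The last condition is that of [1], with either sign allowed. The second requires the free hypercharge density to be small:

$$
\sum_i n(\mu_i)-3n(\mu_q)=O(g^2T^3),\qquad n(\mu)=\frac{\mu T^2}{6}+\frac{\mu^3}{6\pi^2}.
$$

Thus two of the three $\mu_i$ can be chosen freely. Some restriction of this kind is unavoidable, because $-\mu_H^2$ contributes to $\bar m^2$ and the symmetry is not restored when $\mu_H\gg gT$. Opposite asymmetries, $\mu_i=(\mu,-\mu,0)$, have $\mu_Y=0$ by symmetry.

Our result is

$$
p(T,\mu_i)=\min_{\mu_Y}\big[\bar p_{\rm E}+\bar p_{\rm M1}+p_{\rm M2}\big]+O(g^6T^4), \tag{3}
$$

where the error is understood up to logarithms. The three terms are finite and are given in Eqs. (18), (20) and (22). The colour sector is included in them.

For a fermion with chemical potential $\mu$ we write

$$
x=\frac{\mu}{2\pi T},\quad z=\tfrac12-ix,\quad w=1+12x^2,\quad \kappa=\tfrac14+x^2,\quad t=7+120x^2+240x^4 .
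$$

With $\Psi$ the digamma function and $\zeta(s,z)$ the Hurwitz function, we also define

$$
\begin{gathered}
L=\ln\frac{\Lambda}{4\pi T},\quad L_\gamma=L+\gamma,\quad L_F=2L-\Psi(z)-\Psi(z^*),\quad Z_n=\frac{\zeta'(-n)}{\zeta(-n)},\\
\aleph(n,z)=\zeta'(-n,z)+(-1)^{n+1}\zeta'(-n,z^*),\qquad \aleph_n=\aleph(n,z),\\
\mathcal G(x)=\aleph(3,1-ix)+2ix\,\aleph(2,1-ix)-x^2\aleph(1,1-ix).
\end{gathered}
$$

## 3 Calculation of the pressure $p_{\rm E}$

The hard pressure is the unresummed sum of vacuum graphs, which we evaluate in Feynman gauge. Let $\int_P$ denote a sum-integral. We write $b=\int_P1/P^2$ and $b_2=\int_P1/P^4$ for bosons, and $f,f_2$ for fermions. The two-loop graphs reduce to products of tadpoles:

$$
\begin{aligned}
p^{(2)}={}&-\frac{D-2}{2}\sum_\psi d_\psi C_\psi\big[f\tilde f-b_A(f+\tilde f)\big]-2y\big[f_Qf_u-b_\phi(f_Q+f_u)\big]\\
&-C_\phi\big[2(D-2)b_Ab_\phi+b_\phi\tilde b_\phi\big]-6\lambda b_\phi\tilde b_\phi-\frac{(D-2)^2}{4}\sum_ag_a^2C_Ad_A\,b_A\tilde b_A .
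\end{aligned}\tag{4}
$$

Subscripts and tildes identify the line to which a tadpole belongs. This distinction is needed in Appendix B.

In the domain (2), the terms of order $g^4T^4$ may be evaluated at $\mu_Y=0$, with an error of order $g^6$. We can therefore write

$$
\begin{aligned}
p_{\rm E}={}&p_B+\frac{\mu_H^2T^2}{3}+T^4\sum_\psi d_\psi\Big[\frac{\pi^2t_\psi}{360}-\frac{C_\psi w_\psi(w_\psi+4)}{576}\Big]\\
&-\frac{yT^4}{288}(w_Qw_u+2w_Q+2w_u)+\frac{T^4}{(4\pi)^2}P_3,
\end{aligned}\tag{5}
$$

$$
\begin{aligned}
P_3={}&\sum_\psi d_\psi C_\psi^2\,\mathcal A_\psi+\sum_ag_a^4d_A\Big[\sum_\psi T_\psi(C_A\mathcal B_\psi+T_\phi\mathcal S_\psi)+\sum_{\psi,\psi'}T_\psi T_{\psi'}\mathcal C_{\psi\psi'}\Big]\\
&+y^2\mathcal Y_0+yC_+\mathcal Y_1+yC_\phi\mathcal Y_2+\frac y3\Big(\frac\lambda2-\frac{\nu^2}{T^2}\Big)j+P_{\rm odd}.
\end{aligned}\tag{6}
$$

The functions $\mathcal Y_k$ and $j$ are evaluated at $x_q$.

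The term $p_B$ is the hard pressure without fermions at $\mu_Y=0$. It is the expression in Appendix A of [1] at $n_F=g_Y=0$, plus the purely gluonic terms of [15], with the corrections and the vacuum subtraction of [3].

To compute $P_3$ we divide the graphs into rings and skeletons [16]. We suppress the overall factors $T^n$ and $(4\pi)^{-2}$ of the sum-integrals.

*Rings.* Let $\Pi_{bb}$, $\Pi_{ff}$ and $\Pi_{bf}$ be the scalar bubbles $\int_Q1/[Q^2(P-Q)^2]$ with the indicated statistics. Define also

$$
V_\mu(K)=\int_Q\frac{Q_\mu}{Q^2(K-Q)^2},\qquad U_\mu(P)=\int_Q\frac{(Q-P/2)_\mu}{Q^2(Q-P)^2},
$$

$$
\bar\Pi_{\mu\nu}(P)=\int_Q\Big[\frac{2\delta_{\mu\nu}}{Q^2}-\frac{(2Q-P)_\mu(2Q-P)_\nu}{Q^2(Q-P)^2}\Big].
$$

In $V$ and $U$, the momenta $K$ and $Q$ are fermionic and $P$ is bosonic. The vector $U$ is transverse and odd in $\mu$. The one-loop self-energies are

$$
\begin{aligned}
\Sigma_\psi&=i\,[y_\psi+(D-2)C_\psi]\,\gamma_\mu V_\mu,\\
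\Pi_\phi-\nu^2&=P^2(y\Pi_{ff}-2C_\phi\Pi_{bb})+m_{3,0}^2,\\
\Pi_{\mu\nu}/g_a^2&=\big[\tfrac{D-2}{2}C_A+T_\phi\big]\bar\Pi^b_{\mu\nu}-2C_AP^2\mathcal P_{\mu\nu}\Pi_{bb}\\
&\quad-\sum_\psi T_\psi\big[\bar\Pi^\psi_{\mu\nu}-P^2\mathcal P_{\mu\nu}\Pi_{ff}+2\eta_\psi\epsilon_{\mu\nu\alpha\beta}U_\alpha P_\beta\big].
\end{aligned}\tag{7}
$$

Here $\mathcal P$ is the transverse projector and $\eta_\psi=\pm1$ is the chirality. The only nonzero $y_\psi$ are $y_Q=y/3$ and $y_u=2y/3$ in the third family. The leading masses in $D$ dimensions are

$$
\begin{aligned}
m_{3,0}^2&=-\nu^2-2yf_q+[(D-1)C_\phi+6\lambda]\,b,\\
m_{a,0}^2&=(D-2)g_a^2\Big[\big((D-2)C_A+2T_\phi\big)b-2\sum_\psi T_\psi f_\psi\Big].
\end{aligned}\tag{8}
$$

The fermion, scalar and gauge rings contribute, respectively,

$$
-d_\psi[y_\psi+(D-2)C_\psi]^2R,\qquad\int_P\frac{(\Pi_\phi-\nu^2)^2}{P^4},\qquad\frac{d_A}{4}\int_P\frac{\Pi_{\mu\nu}\Pi_{\nu\mu}}{P^4},
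$$

where $R=\int_K[2(K\cdot V)^2-K^2V^2]/K^4$.

We split $V$ into its longitudinal part and a transverse part $V_\perp$, using $2K\cdot V=K^2\Pi_{bf}+b-f$. Similarly we write $\bar\Pi=\mathcal P\,\bar\Pi_{\alpha\alpha}/(D-1)+\hat\Pi$. The trace is $\bar\Pi_{\alpha\alpha}=2(D-2)I+P^2\Pi$, where $I$ is the corresponding tadpole. The purely bosonic sunset vanishes, and the remaining integrals are

$$
\begin{gathered}
\tau=\int_P\frac{\Pi_{ff}}{P^2},\qquad M=\int_P\Pi_{ff}\Pi_{bb}=\int_K\Pi_{bf}^2,\qquad N=\int_P\Pi_{ff}\Pi'_{ff},\\
X=\int_P\frac{U\cdot U'}{P^2},\qquad W=\int_K\frac{V_\perp^2}{K^2},\qquad H_b=\int_P\frac{\hat\Pi^b\cdot\hat\Pi^\psi}{P^4},\qquad H_f=\int_P\frac{\hat\Pi^\psi\cdot\hat\Pi^{\psi'}}{P^4}.
\end{gathered}\tag{9}
$$

A prime refers to a second chemical potential $x'$. In graphs with one fermion loop, $x'=x$.

With $J=2fb_2-\tau$ and $\Upsilon=M+2(b-f)\tau$, the fermion ring and the Higgs–fermion part of the gauge ring are

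$$
R=\tfrac14\big[\Upsilon+(b-f)^2f_2\big]-W,\qquad S=-\tfrac12\Big\{H_b+\frac{D-2}{D-1}\big[2(D-2)bJ-M\big]\Big\}. \tag{10}
$$

The second of these comes with the factor $g_a^4d_AT_\phi T_\psi$.

*Skeletons.* All fermionic skeletons are tetrahedra. Consider first a loop of four fermion lines $Q,K,K',Q'$, with bosonic momenta $P=K-Q=K'-Q'$ and $P'=Q-Q'$. Put

$$
n_1=(Q\cdot K)(Q'\cdot K'),\qquad n_2=(Q\cdot Q')(K\cdot K'),\qquad n_3=(Q\cdot K')(K\cdot Q'),
$$

and let $\langle\cdots\rangle$ denote integration with the six scalar propagators. We have

$$
2(n_1+n_2-n_3)=Q^2K'^2+K^2Q'^2-P^2P'^2,\qquad 4n_1=(Q^2+K^2-P^2)(Q'^2+K'^2-P^2).
$$

The only term that does not reduce by cancelling propagators is $\langle P^4\rangle=2f\tau-N/2-2X$. This value follows by inserting $P^2=Q^2+K^2-2Q\cdot K$. Hence

$$
\langle n_1+n_2-n_3\rangle=M-\tfrac12N,\qquad 4\langle n_1\rangle=4\langle n_2\rangle=2M+2(b-f)\tau-\tfrac12N-2X .
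$$

There are two graphs of this type. In one, a gauge boson is exchanged between the quark lines of the Yukawa sunset; its factor is $y(C_+-C_\phi)$. The other has two crossed gauge lines and the factor $d_\psi(C_\psi^2-\frac12\sum_ag_a^4C_Ac_\psi)$. Their Dirac traces give, respectively,

$$
\begin{aligned}
\Xi&=\langle8n_1+2(D-4)(n_1+n_2-n_3)\rangle=2(D-2)M+4(b-f)\tau-(D-3)N-4X,\\
\Theta&=\tfrac{D-2}{2}\langle4n_3+(D-4)(n_1+n_2-n_3)\rangle\\
&=(D-2)\big[2(b-f)\tau-2X+\tfrac{D-4}{2}M+\tfrac{6-D}{4}N\big].
\end{aligned}\tag{11}
$$

The graph with two crossed Higgs lines is forbidden by hypercharge conservation.

For a loop of three fermion lines $K,Q,Q'$, put $P=Q-K$, $P'=Q'-K$ and $P''=Q'-Q$. The Weyl trace of $K,Q',P+P',Q$ is

$$
K^2(Q^2+Q'^2)+(Q^2P'^2+Q'^2P^2)-2K^4+2K^2(P^2+P'^2)-2P^2P'^2-2K^2P''^2 .
$$

Term by term it integrates to

$$
0+2M-(2b\tau-M)+4b\tau-2f\tau-2M=\Upsilon . \tag{12}
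$$

The factor is $2yC_\phi$ for gauge exchange between a quark and the Higgs line. It is $\frac{D-2}{2}g_a^4C_Ad_\psi c_\psi$ for the graph with a three-gauge-boson vertex.

*Renormalization.* In units of $1/[(4\pi)^2\epsilon]$, the counterterms that produce fermionic terms are

$$
\delta g_a^2=g_a^4\Big(-\tfrac{11}{3}C_A+\tfrac23\sum_\psi T_\psi+\tfrac13T_\phi\Big),\quad\delta y=\tfrac32y^2-3yC_+,\quad\delta\lambda=2\lambda y-\tfrac13y^2,\quad\delta\nu^2=y\nu^2 .
$$

We insert them into Eq. (4) and into the one-loop term $2\nu^2b$. With $E=(f^2-2bf)/\epsilon$, the gauge structures of Eq. (6) become

$$
\begin{aligned}
\mathcal A&=\Theta-(D-2)^2R,\\
\mathcal B&=\tfrac{D-2}{2}(S+\Upsilon-2M)-\tfrac12\Theta+\tfrac{11}{6}(D-2)E-\tfrac16(D-2)^2\,b^2/\epsilon,\\
\mathcal C&=\tfrac14H_f+\tfrac{(D-2)^2}{4(D-1)}\big[4ff'b_2-2f\tau'-2f'\tau+N\big]-\tfrac{D-2}{6}(E+E'),\\
\mathcal S&=S-\tfrac{D-2}{6}E-\tfrac{2D-3}{3}\,b^2/\epsilon .
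\end{aligned}\tag{13}
$$

The Yukawa structures are

$$
\begin{aligned}
\mathcal Y_0&=N-4f\tau+4f^2b_2-2R-3E+2b^2/\epsilon,\\
\mathcal Y_1&=\Xi-4(D-2)R+6E,\\
\mathcal Y_2&=-\Xi+2\Upsilon-4M-2(D-1)bJ,\\
j&=-6(J+b/\epsilon).
\end{aligned}\tag{14}
$$

The integrals (9) are evaluated in Appendix C, and the resulting functions are listed in Appendix A.

*The parity-odd term.* An $\epsilon$ tensor from a single trace cannot be saturated by three loop momenta. It therefore survives only in the square of the last term of Eq. (7), which gives

$$
P_{\rm odd}=-2\sum_ag_a^4d_A\sum_{\psi,\psi'}\eta_\psi\eta_{\psi'}T_\psi T_{\psi'}X(x_\psi,x_{\psi'}). \tag{15}
$$

The integral $X$ is finite, so it can be evaluated at $D=4$.

For SU(2), the weights $\eta_\psi T_\psi$ add up to $\frac12$ for each lepton family and to $\frac92$ for the quarks. For U(1) they are $-\frac12$ and $-\frac92$, and for SU(3) they cancel. The Chern–Simons part of the self-energy, which is the only part sensitive to the definition of $\gamma_5$, drops out because $\sum_i\mu_i+9\mu_q=0$. Equation (C.4) then gives

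$$
P_{\rm odd}=\frac{3g^4+g'^4}{16}\int_0^\infty\frac{dr\,\coth r}{r^2\sinh^2r}\Big[\sum_i\sin2x_ir+9\sin2x_qr\Big]^2 . \tag{16}
$$

In closed form, with $k,k'\in\{1,2,3,q\}$ and $n_k=(1,1,1,9)$,

$$
P_{\rm odd}=\frac{3g^4+g'^4}{8}\sum_{k,k'}n_kn_{k'}\big[\mathcal G(x_k+x_{k'})-\mathcal G(x_k-x_{k'})\big]. \tag{17}
$$

*Infrared poles.* The only poles left in $P_3$ are $w/(24\epsilon)$ in $\mathcal B$ and $w/(12\epsilon)$ in $\mathcal Y_2$. For every $x$, they are precisely the fermionic poles of the term subtracted in

$$
\bar p_{\rm E}=\lim_{\epsilon\to0}\Big\{p_{\rm E}-\frac{T^2}{(4\pi)^2\epsilon}\Big[\frac14\sum_aC_Ad_Ag_a^2m_{a,0}^2+C_\phi m_{3,0}^2\Big]\Big\}. \tag{18}
$$

This term is the two-loop ultraviolet divergence of the three-dimensional theory. The masses (8) are taken at $\mu_Y=0$ and include their $O(\epsilon)$ parts.

## 4 Calculation of the pressure $p_{\rm M1}$

At the scale $gT$ the theory is the action $S_{\rm E1}$ of [1] together with electrostatic QCD. Its Debye masses $m_a$, Higgs mass $m_3$ and gauge couplings $g_{{\rm E},a}$ are given in Appendix B.

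Finite density also allows Chern–Simons terms and cubic scalar vertices [10]. The Chern–Simons coefficients vanish. The cubic couplings, given in Eq. (B.5), are of order $g^3$ in the domain (2). They enter at least quadratically and so first contribute at order $g^6$. The same order is reached by the quartic couplings of the temporal fields among themselves.

The three-loop results for $p_{\rm M1}$ in [1] and for electrostatic QCD in [15] therefore apply with the new masses. Their two-loop poles are cancelled by the subtraction in Eq. (18). So is the part proportional to $m_3^2$ of the pole $-T^2C_\phi\tilde m^2/[(4\pi)^2\epsilon]$ of $p_{\rm M2}$. The light mass in that pole is [1]

$$
\tilde m^2=m_3^2-\frac{T}{4\pi}\sum_ag_a^2c_\phi\,m_a\big[1+2\epsilon(1+l_a)\big],\qquad l_a=\ln\frac{\Lambda}{2m_a}. \tag{19}
$$

The second term cancels the three-loop pole of $p_{\rm M1}$. Its $O(\epsilon)$ part leaves the remainder $2C_\phi T^3\sum_ag_a^2c_\phi m_a(1+l_a)/(4\pi)^3$. Adding this remainder and writing $l_{12}=\ln[\Lambda/(m_1+m_2)]$, we obtain

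$$
\begin{aligned}
\bar p_{\rm M1}={}&\sum_ad_A\Big[\frac{Tm_a^3}{12\pi}-\frac{C_Ag_{{\rm E},a}^2Tm_a^2}{(4\pi)^2}\Big(l_a+\frac34\Big)-\frac{C_A^2g_a^4T^3m_a}{(4\pi)^3}\Big(\frac{89}{24}+\frac{\pi^2}{6}-\frac{11}{6}\ln2\Big)\Big]\\
&-\frac{T^3}{8(4\pi)^3}\Big[g^4m_2(15+18l_2)+3g^2g'^2(m_1+m_2)(3+2l_{12})+g'^4m_1(3+2l_1)\Big].
\end{aligned}\tag{20}
$$

The two-loop mass $m_s$ contains electroweak and Yukawa corrections. They contribute at order $g^5$ and would be missed if the colour sector were taken from pure QCD.

## 5 Calculation of the pressure $p_{\rm M2}$

The remaining theory contains the spatial SU(2)×U(1) gauge fields and the Higgs doublet. It has the same form as at zero density. Its $\overline{\rm MS}$ parameters are [17, 3]

$$
\begin{aligned}
\bar m^2={}&m_3^2-\frac{T}{16\pi}(3g^2m_2+g'^2m_1)\\
&+\frac{T^2}{8(4\pi)^2}\Big[15g^4\big(l_2+\tfrac3{10}\big)-6g^2g'^2\big(l_{12}+\tfrac12\big)-g'^4\big(l_1+\tfrac12\big)\Big],\\
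\bar\lambda={}&\lambda T-\frac{T^2}{8\pi}\Big[\frac{3g^4}{16m_2}+\frac{g^2g'^2}{4(m_1+m_2)}+\frac{g'^4}{16m_1}\Big],\\
\bar g^2={}&g_{{\rm E},2}^2\Big(1-\frac{g^2T}{24\pi m_2}\Big),\qquad\bar g'^2=g_{{\rm E},1}^2 .
\end{aligned}\tag{21}
$$

If $F$ denotes its $\overline{\rm MS}$ vacuum energy density, then

$$
p_{\rm M2}=-T\,F(\bar m^2,\bar\lambda,\bar g^2,\bar g'^2;\Lambda). \tag{22}
$$

The matching (21) neglects terms of order $g^5$ in $\bar m^2$, terms of order $g^4$ in $\bar\lambda$, and a $(\Phi^\dagger\Phi)^3$ coupling of order $g^3$. The effects of the cubic vertices are of these sizes too.

In the domain (2), the condensate $\langle\Phi^\dagger\Phi\rangle_{3d}$ is at most of order $gT$ on the Higgs side and $g^{3/2}T$ on the symmetric side. Each neglected term therefore changes the pressure by $O(g^6T^4)$ at most. Together with Sections 3 and 4, this establishes Eq. (3). The minimization does not increase the error, because the estimate is uniform in $\mu_Y$.

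The chemical potentials enter Eq. (22) only through the parameters (21). Lattice results for $\partial F/\partial\bar m^2$ at zero density [4] can thus be reused wherever the values of the couplings agree.

On the symmetric side, three loops give the required accuracy. With $l=\ln(\Lambda/2\bar m)$,

$$
\begin{aligned}
p_{\rm M2}={}&\frac{T\bar m^3}{3\pi}-\frac{T^2\bar m^2}{(4\pi)^2}\big[6\lambda+C_\phi(3+4l)\big]\\
&-\frac{T^3\bar m}{(4\pi)^3}\Big[2C_\phi^2a_1+3g^4a_2+\frac{3g^4+g'^4}{4}a_3-6\lambda C_\phi(1+4l)+6\lambda^2(3+4l-4\ln2)\Big],
\end{aligned}\tag{23}
$$

$$
a_1=3l+\tfrac{29}{4}+\tfrac{\pi^2}{3}-6\ln2,\qquad a_2=-\tfrac72l-\tfrac14+3\ln2,\qquad a_3=l+\tfrac56-\tfrac43\ln2 .
$$

The last line of Eq. (23) is of order $g^{11/2}$. This three-loop vacuum energy is known [2, 3], and we have recomputed it in this form. The $\lambda$ terms are those of [18] for four real scalars. For a real adjoint scalar the gauge terms combine into $\frac12(a_1+a_2+\frac12a_3)=\frac{89}{24}+\frac{\pi^2}{6}-\frac{11}{6}\ln2$, in agreement with Eq. (20).

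## 6 Logarithms at order $g^6$

We now restrict to $\bar m^2\gtrsim-g^4T^2$ and keep the function $F$ unexpanded. For $\Lambda\sim2\pi T$, the hard pressure and the hard matching contain no large logarithms. The missing logarithms at order $g^6$ therefore belong to $p_{\rm M1}$. Since $p_{\rm M1}$ involves only the scale $gT$, they are fixed by its dependence on the factorization scale.

That dependence is the difference between the vacuum anomalous dimensions of the two effective theories. Each is a polynomial of dimension three in the parameters of its theory. It contains two-loop terms, which are a gauge coupling times a squared mass or a squared cubic coupling, and four-loop terms of third order in the gauge and quartic couplings. Hence

$$
\Lambda\frac{dp_{\rm M1}}{d\Lambda}=-\frac{T}{(4\pi)^2}\Big[\sum_aC_Ad_Ag_{{\rm E},a}^2m_a^2+4(C_{\rm E}m_3^2-\bar C\bar m^2)+T\mathcal R\Big]+\gamma_4 . \tag{24}
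$$

Here $C_{\rm E}$ and $\bar C$ are $C_\phi$ evaluated with the couplings of the two theories. The four-loop term $\gamma_4$ involves only tree-level couplings, so it is independent of $\mu_i$ and $\nu$.

The term $\mathcal R$ comes from the sunset graphs with two vertices (B.5). Each sunset integral has the logarithm $\ln\Lambda/(4\pi)^2$. Including the symmetry factors, we get

$$
\mathcal R=g'^2\rho_1^2+\frac34g^2\rho_2^2+\frac{\mu_q^2}{12\pi^4}\Big[\Big(\frac{41}{3}\Big)^2g'^6+81g'^2g^4+24g'^2g_s^4+120g_s^6\Big]. \tag{25}
$$

Now insert Eq. (21), which gives $m_3^2-\bar m^2$ and $C_{\rm E}-\bar C=g^4T^2/(32\pi m_2)$. At orders $g^4$ and $g^5$, Eq. (24) reproduces the logarithms of Eq. (20). Its first term is fully accounted for there when the two-loop masses and one-loop couplings are used. Integrating the rest from $\Lambda\sim gT$ gives

$$
\begin{aligned}
p_{\log}={}&\frac{C_\phi T^4}{4(4\pi)^4}\big[15g^4l_2^2-6g^2g'^2l_{12}^2-g'^4l_1^2\big]\\
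&-\frac{T^2}{(4\pi)^2}\Big[\frac{g^4T\bar m^2}{8\pi m_2}+\mathcal R\Big]l_2+c\,T^4l_2 ,
\end{aligned}\tag{26}
$$

which is to be added to the bracket in Eq. (3). The coefficient $c=O(g^6)$ is independent of $\mu_i$ and $\nu$, and we do not determine it.

## 7 Checks and special cases

*QCD.* The functions $\mathcal A$, $\mathcal B$ and $\mathcal C$ reproduce the $C_FT_F$, $C_AT_F$ and $T_F^2$ parts of the coefficient $\alpha_{E3}$ of [8], for arbitrary chemical potentials. These three functions are not new. Between them they involve every integral in Eq. (9), so the comparison tests the ingredients of the new functions $\mathcal S$, $\mathcal Y_k$ and $P_{\rm odd}$. The $g_s^6$ term of Eq. (25) also agrees with [8].

*Zero density.* At $x=0$ one has

$$
\aleph_1=\frac{Z_1-\ln2}{12},\qquad\aleph_3=\frac{\ln2-7Z_3}{480},\qquad\mathcal G=\frac{Z_3}{60}.
$$

Equation (6) then reproduces $\alpha_{EYY}$, $\alpha_{EAY}$, $\alpha_{EBY}$, $\alpha_{EYs}$, $\alpha_{EY\lambda}$ and $\alpha_{EY\nu}$ of [1]. It also gives the $n_F$ terms of $\alpha_{EAA}$, apart from three entries. Where [1] has $\frac{11}{3}\ln2$, $\frac{83}{16}$ and $\frac{49}{12}\ln2$, we find numbers ten times smaller, as the coefficient $\alpha_{EBB}$ of that paper also implies.

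In the masses, we find the opposite sign of $\ln2$ in $\beta_{BY}$, and $\frac{47}{72}$ in place of $-\frac{11}{9}$ in $\beta_{E3}$. Corrections to [1] are also discussed in Appendix B of [3].

*Finite density.* The two-loop terms quadratic in the fermion chemical potentials agree with [12]. At $g'=0$, the density dependence of the Higgs mass (B.4) agrees with Eq. (25) of [10].

*The parity-odd term.* By Eq. (16) this term is nonnegative. It vanishes for opposite asymmetries. For small chemical potentials the terms linear in $r$ cancel inside the bracket, and

$$
P_{\rm odd}\simeq\frac{\zeta(3)}{3}(3g^4+g'^4)\Big(\sum_ix_i^3+9x_q^3\Big)^2 . \tag{27}
$$

It is therefore invisible in any calculation limited to susceptibilities of second or fourth order.

## 8 Conclusions

We have obtained the pressure of the Standard Model near the electroweak crossover through order $g^{11/2}$, for chemical potentials of order $\pi T$ in the domain (2). We have also found all density dependent logarithms at order $g^6$, on the symmetric side and in the crossover. The result contains that of [1] as its zero density limit at order $g^5$. In that limit the $g^{11/2}$ term only combines known ingredients; the advance lies in the dependence on the chemical potentials.

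Two extensions remain open. For $g^2T\ll\mu_Y\lesssim gT$ the transition still exists, but one needs the three-loop hypercharge density and the three-loop soft graphs with cubic vertices. The full order $g^6$ requires the four-loop sum-integrals of the Standard Model, which are not known even at zero density.

## A The pressure $p_{\rm E}$

Inserting Appendix C into Eqs. (13) and (14) gives the following functions. The three that also occur in QCD [8] are

$$
\mathcal A=\frac{(1+4x^2)(35+332x^2)}{384}-\frac{1-4x^2}{12}Z_1-6ix\aleph_2+(1+8x^2)\aleph_1+2\kappa\,ix\aleph_0,
$$

$$
\begin{aligned}
\mathcal B={}&\frac{w}{24\epsilon}+\frac{169+1800x^2-1584x^4}{864}L+\frac{1121}{17280}+\frac{127x^2}{144}-\frac{161x^4}{72}+\frac{w\gamma}{36}\\
&+\frac{11+156x^2}{216}Z_1+\frac{67}{1080}Z_3+\frac{13}{3}\aleph_3+12ix\aleph_2+\frac{17-92x^2}{12}\aleph_1+\frac{ix}{3}\aleph_0,
\end{aligned}
$$

$$
\begin{aligned}
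\mathcal C={}&\frac{ww'\gamma}{144}+x^2x'^2-\frac{Z_3}{135}-\frac{\mathcal G(x+x')+\mathcal G(x-x')}{2}\\
&+\Big\{\frac{w(w+4)}{864}L+\frac1{3456}+\frac{7x^2}{144}+\frac{7x^4}{72}-\frac{wZ_1}{108}-\frac23\aleph_3-ix\aleph_2\\
&\qquad+\frac{1+2x^2+6x'^2}{6}\aleph_1+\frac{w'}{12}ix\aleph_0+(x\leftrightarrow x')\Big\}.
\end{aligned}
$$

The Higgs and Yukawa functions are

$$
\begin{aligned}
\mathcal S={}&\frac{25+72x^2+144x^4}{864}L-\frac{83}{1920}-\frac{53x^2}{144}+\frac{19x^4}{72}+\frac{w\gamma}{36}\\
&-\frac{7-12x^2}{216}Z_1+\frac{Z_3}{270}+\frac{\aleph_3}{3}+\frac{5+4x^2}{12}\aleph_1+\frac{ix}{3}\aleph_0,
\end{aligned}
$$

$$
\begin{aligned}
\mathcal Y_0={}&\frac{7+216x^2+432x^4}{288}L+\frac{451}{11520}+\frac{23x^2}{32}+\frac{47x^4}{16}+\frac{w^2\gamma}{72}-\frac{wZ_1}{36}-\frac{Z_3}{120}\\
&-\aleph_3-ix\aleph_2+\Big(\frac7{12}+3x^2\Big)\aleph_1+\Big(\frac1{12}+3x^2\Big)ix\aleph_0-\mathcal G(2x),
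\end{aligned}
$$

$$
\begin{aligned}
\mathcal Y_1={}&-\frac{w(w+4)}{48}L+\frac{31}{360}-\frac{1-4x^2}{12}Z_1-\frac{Z_3}{60}\\
&-6\aleph_3-16ix\aleph_2+\Big(10x^2-\frac32\Big)\aleph_1+2\mathcal G(2x),
\end{aligned}
$$

$$
\begin{aligned}
\mathcal Y_2={}&\frac{w}{12}\Big(\frac1\epsilon+6L+\gamma\Big)+\frac{11}{32}+\frac{61x^2}{12}-\frac{11x^4}{6}+\frac{1+16x^2}{12}Z_1+\frac{11}{60}Z_3\\
&+16\aleph_3+40ix\aleph_2+(5-24x^2)\aleph_1+ix\aleph_0-2\mathcal G(2x),
\end{aligned}
$$

$$
j=L-Z_1+w\gamma+12(\aleph_1+ix\aleph_0).
$$

## B Parameters of $S_{\rm E1}$

*Debye masses.* A constant temporal background acts on every line as an imaginary chemical potential [19]. In background Feynman gauge, $\Pi_{00}(0)$ is therefore $g_a^2$ times the second derivative of the hard pressure along a generator.

In Eq. (4) each tadpole then depends on the charge $q$ of its own line. Charge conservation turns products of charges into squares, and $q^2$ averages to $c/d_A$. With dots for $\mu$ derivatives, the hard tadpoles obey $\dot f=-\mu/4\pi^2$, $\dot b=0$ and $\ddot f=\ddot b=-1/4\pi^2$. For example, the Yukawa graph gives

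$$
-\frac{2y}{d_A}\Big\{(c_Q+c_u)\big[(f-b)\ddot f+\dot f^2\big]-c_\phi\big(\dot f^2+2f\ddot b\big)\Big\}.
$$

Treating the other terms in the same way and including the field normalization $\mathcal Z_a$, we find

$$
\begin{aligned}
\frac{m_a^2}{g_a^2T^2}={}&\mathcal Z_a\Big[\frac{C_A+T_\phi}{3}+\frac16\sum_\psi T_\psi w_\psi\Big]\\
&+\frac1{(4\pi)^2}\Big\{\frac{g_a^2C_A}{3}\Big[2C_A+2T_\phi+\sum_\psi T_\psi(2w_\psi-1)\Big]+T_\phi\Big(C_\phi+2\lambda-\frac{4\nu^2}{T^2}\Big)\\
&\qquad-\sum_\psi T_\psi C_\psi w_\psi-\frac{y}{d_A}\Big[(c_Q+c_u)w_q-\frac23c_\phi(2w_q-1)\Big]\Big\},
\end{aligned}\tag{B.1}
$$

$$
\mathcal Z_a=1+\frac{g_a^2}{3(4\pi)^2}\Big[C_A(22L_\gamma-1)-2\sum_\psi T_\psi(L_{F,\psi}-1)-2T_\phi(L_\gamma+1)\Big].
$$

The matter terms of $\mathcal Z_a$ follow from the $p^2$ term of $\Pi_{00}(0,p)$ in Eq. (7). Its $C_A$ term is fixed by the known pure glue Debye mass [15]. With this value, the $C_AT_\psi$ terms of Eq. (B.1) agree with the coefficient $\alpha_{E6}$ of [8]. The dependence on $\mu_Y$ must be kept in the first line.

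The gauge couplings are [8, 17]

$$
g_{{\rm E},a}^2=g_a^2T\Big\{1+\frac{g_a^2}{3(4\pi)^2}\Big[C_A(22L_\gamma+1)-2\sum_\psi T_\psi L_{F,\psi}-2T_\phi L_\gamma\Big]\Big\}. \tag{B.2}
$$

*Higgs mass.* In terms of bare parameters,

$$
m_3^2=-\mu_H^2+\big[-\nu^2+\Pi^{(1)}_\phi(0)+\Pi^{(2)}_\phi(0)\big](1-yf_2+2C_\phi b_2).
$$

The fermionic part of the two-loop self-energy is

$$
\begin{aligned}
\Pi^{(2)}_\phi(0)\supset{}&y[y+(D-2)C_+][\tau+(b-f)f_2]-Dy(C_+-C_\phi)\tau-2yC_\phi\tau\\
&+y(6\lambda-C_\phi)J+(D-2)\sum_ag_a^4c_\phi\sum_\psi T_\psi J_\psi .
\end{aligned}\tag{B.3}
$$

The five terms come, in order, from quark self-energy insertions, gauge exchange between the two quarks, gauge exchange between a quark and the Higgs line, a quark loop on a Higgs line, and a fermion loop on a gauge line.

The counterterms of Section 3 remove all fermionic poles. With $\xi=(j-wL_\gamma)/6$, and unlabelled functions evaluated at $x_q$,

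$$
\begin{aligned}
m_3^2={}&m_{3,B}^2-\mu_H^2+\frac{yT^2}{24}(w_Q+w_u)\\
&+\frac{T^2}{(4\pi)^2}\Big\{y\Big(\frac{\nu^2}{T^2}-\frac\lambda2-\frac{C_\phi}{4}\Big)L_F+y\Big(\frac{C_\phi}{2}-\lambda\Big)j+\frac{yC_\phi w}{6}+y^2\Big[\frac{2-w}{24}L_F+\xi\Big]\\
&\qquad+yC_+\big[\kappa(L_F-1)-2\xi\big]+\frac1{18}\sum_ag_a^4c_\phi\sum_\psi T_\psi(1-6j_\psi)\Big\}.
\end{aligned}\tag{B.4}
$$

Here $m_{3,B}^2$ is the renormalized two-loop mass without fermions [17, 1].

*Cubic vertices.* Let $\mathbb A$ be the matrix of temporal gauge fields, including the couplings. Shifting $\mu\to\mu+iT^{1/2}\mathbb A$ in the one-loop pressure and in the leading terms of Eq. (B.4) gives

$$
\delta\mathcal L=iT^{1/2}\Big[\frac1{6\pi^2}\sum_\psi\mu_\psi\,{\rm tr}_\psi\mathbb A^3+\Phi^\dagger\Big(g'\rho_1B_0+g\rho_2A_0^a\frac{\tau^a}{2}\Big)\Phi\Big], \tag{B.5}
$$

$$
\rho_1=-\mu_H+\frac{5y\mu_q}{24\pi^2},\qquad\rho_2=-2\mu_H-\frac{y\mu_q}{4\pi^2}.
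$$

Up to gauge couplings, the symmetric tensor in the first term has four nonzero components. They are $\frac{41}{3}\mu_q$ for $B_0^3$, $3\mu_q\delta^{ab}$ for $B_0A_0^aA_0^b$, $\mu_q\delta^{ab}$ for $B_0C_0^aC_0^b$, and $3\mu_qd^{abc}$ for three gluons. Its square is the bracket in Eq. (25) times $\mu_q^2$.

## C Sum-integrals

We measure lengths in units of $1/(2\pi T)$ and suppress the overall factors as before. The one- and two-loop integrals are [8]

$$
\begin{gathered}
b=\tfrac1{12}[1+2\epsilon(L+1+Z_1)],\qquad f=-\tfrac1{24}\big[w\big(1+2\epsilon(L+1)\big)+24\epsilon\aleph_1\big],\\
b_2=\tfrac1\epsilon+2L_\gamma,\qquad f_2=\tfrac1\epsilon+L_F,\qquad\tau=-x^2\big(\tfrac1\epsilon+4L+2\big)+2ix\aleph_0 .
\end{gathered}\tag{C.1}
$$

At fixed frequency a propagator is $e^{-|q_0|r}/4\pi r$. Summing over frequencies, a bubble with bosonic $p_0$ becomes

$$
\Pi(p_0,r)=\frac{Te^{-|p_0|r}}{(4\pi r)^2}\big[|p_0|+c(r)\big],\qquad c_b=\coth r,\qquad c_x=\frac{\cos2xr}{\sinh r}.
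$$

All radial integrals below are evaluated by expanding in exponentials and using

$$
\int_0^\infty dr\,r^{\delta-n-1}e^{-2kr}=\Gamma(\delta-n)(2k)^{n-\delta},\qquad\delta\to0 .
$$

The sums over $k$ are Hurwitz functions.

*Scalar bubbles.* Write

$$
\sum_{p_0}e^{-2|p_0|r}(|p_0|+c)(|p_0|+c')=\sum_k\omega_ke^{-2kr},\qquad Z(\delta)=\sum_{k\neq0}\omega_kk^{1-\delta}.
$$

Split each of the four propagators into its vacuum part $G_0$ and a smooth remainder. Only two terms of the short distance expansion are sensitive to the regularization.

The first is $G_0^2e_2$, where $e_2=\sum_{i<j}I_iI_j$ is built from the tadpoles of the four lines. Its integral over $r<1$ is $e_2(1/\epsilon+2L+2\gamma+2\ln2)$.

The second is $G_0^3$ times the quadratic Taylor term of a remainder, which is proportional to $x_0^2-r^2/d$. Its time integral is $O(\epsilon)$ and its radial integral is $1/4\epsilon$. It contributes $-t_i/11520$ for each line, with $t_i=-8$ for a boson.

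The finite part of the remaining radial integral is $2e_2(1-\gamma-\ln2)-Z'(0)$. The total is

$$
e_2\Big(\frac1\epsilon+2L+2\Big)-\frac{\sum_it_i}{11520}-Z'(0).
$$

This gives

$$
\begin{aligned}
M={}&-\frac{1+24x^2-48x^4}{192}\Big(\frac1\epsilon+6L+6\Big)+\frac{1-120x^2-240x^4}{5760}\\
&-\frac{x^2Z_1}{3}-\frac{Z_3}{30}-3\aleph_3-6ix\aleph_2-\Big(\frac12-4x^2\Big)\aleph_1,
\end{aligned}\tag{C.2}
$$

$$
\begin{aligned}
N={}&\frac{w^2+4ww'+w'^2}{576}\Big(\frac1\epsilon+6L+6\Big)-\frac{Z_3}{60}-\mathcal G(x+x')-\mathcal G(x-x')\\
&+\Big\{-\frac{t}{5760}-\aleph_3-2ix\aleph_2+\Big(\kappa+\frac{w+2w'}{12}\Big)\aleph_1+(x\leftrightarrow x')\Big\}.
\end{aligned}\tag{C.3}
$$

*Vector bubbles.* A transverse vector is fixed by its time component, so $U\cdot U'/P^2=U_0U_0'/p^2$, and likewise for $V_\perp$. The $p$ integral is then a Coulomb energy $\int dr\,q(r)q'(r)/4\pi r^2$, where $q(r)$ is the charge enclosed within radius $r$.

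For lines with frequencies in $\mathbb Z+\frac12+\alpha$ and $\mathbb Z+\frac12+\beta$, the time component is

$$
\int_Q\frac{q_0-p_0/2}{Q^2(P-Q)^2}-\frac{p_0(I_\beta-I_\alpha)}{2P^2}.
$$

For $p_0\ge0$ the frequency sum gives

$$
q(r)=\frac{T}{8\pi}e^{-p_0r}(\sigma_\alpha-\sigma_\beta),\qquad\sigma_\alpha=\frac{e^{2\alpha r}}{2\sinh r}-\frac1{2r}-\alpha-\Big(\alpha^2-\frac1{12}\Big)r .
$$

Here $\alpha=-ix$, with $\beta=ix$ for $U$ and $\beta=\frac12$ for $V_\perp$. For $p_0<0$ both $\alpha$ and $\beta$ change sign. Since $\sigma_\alpha=O(r^2)$, the resulting integrals converge:

$$
\begin{aligned}
X&=-\frac18\int_0^\infty\frac{dr}{r^2}\coth r\,\Big(\frac{\sin2xr}{\sinh r}-2x\Big)\Big(\frac{\sin2x'r}{\sinh r}-2x'\Big)\\
&=\frac{\mathcal G(x-x')-\mathcal G(x+x')}{4}+ix'\aleph_2+ix\aleph_2'-xx'\Big(\aleph_1+\aleph_1'+\frac{Z_1}{6}\Big),
\end{aligned}\tag{C.4}
$$

$$
\begin{aligned}
W&=\frac18\,{\rm Re}\int_0^\infty\frac{dr}{r^2}\frac{e^{2ixr}}{\sinh r}\Big(\frac{\cosh r-e^{-2ixr}}{2\sinh r}-ix-\kappa r\Big)^2\\
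&=\frac18\Big[\kappa^2\Big(1-L+\frac{L_F}{2}\Big)-2\aleph_3+\frac{Z_3}{30}-\kappa\Big(2\aleph_1+\frac{Z_1}{3}\Big)\Big].
\end{aligned}\tag{C.5}
$$

*Tensor bubbles.* For transverse traceless tensors,

$$
\frac{\hat\Pi\cdot\hat\Pi'}{P^4}=\frac{D-1}{D-2}\,\frac{\hat\Pi_{00}\hat\Pi'_{00}}{p^4}.
$$

We apply the spherical Bessel integral

$$
\int_0^\infty dr\,j_2(pr)e^{-mr}=\frac{(3m^2+p^2)\arctan(p/m)-3mp}{2p^3}
$$

to each term of the frequency sum, with $m=|q_0|+|p_0-q_0|$. The vacuum part of $\hat\Pi$ vanishes, and the tadpole terms combine into the subtraction linear in $r$ in

$$
\frac{\hat\Pi_{00}}{p^2}=-\frac{T}{6\pi}\int_0^\infty dr\,j_2(pr)e^{-|p_0|r}\hat c(r),\qquad\hat c_b=c_b-\frac1r-\frac r3,\qquad\hat c_x=c_x-\frac1r+\frac{wr}{6}.
$$

Parseval's identity then gives

$$
\begin{aligned}
H_f={}&\frac13\int_0^\infty\frac{dr}{r^2}\coth r\;\hat c_x\hat c_{x'}\\
={}&\frac{4x^2x'^2}{3}-\frac{47}{3240}-\frac{Z_3}{135}+\frac{ww'\gamma}{108}-\frac23\big[\mathcal G(x+x')+\mathcal G(x-x')\big]\\
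&+\Big\{-\frac{x^4}{9}-\frac{x^2}{18}-\frac{wZ_1}{54}-\frac43(\aleph_3+ix\aleph_2)+\frac{w'}{9}(\aleph_1+ix\aleph_0)+(x\leftrightarrow x')\Big\}.
\end{aligned}\tag{C.6}
$$

Power divergences at large $r$ are scaleless and are dropped.

The integral $H_b$ also has a logarithmic infrared divergence at $p_0=0$. It comes from the static boson loop, which contributes $-\frac{T}{8dp}(\Lambda/p)^{2\epsilon}(1+2\epsilon\ln2)$ to $\hat\Pi_{00}/p^2$. This multiplies the fermionic limit $2(d-1)^2f/(dp^2)$.

The integral of this product over $p<1$ is $\frac f3(\frac1\epsilon+4L+4\ln2+\frac53)$ in dimensional regularization. With the regulator $r^\delta$ it is instead $-\frac{w}{18}(\frac1\delta+\frac32-\gamma)$. Replacing the latter by the former in $\frac13\int dr\,r^{\delta-2}\coth r\;\hat c_b\hat c_x$ yields

$$
\begin{aligned}
H_b={}&-\frac{w}{72}\Big(\frac1\epsilon+6L+\frac43\gamma\Big)+\frac{161}{6480}-\frac{x^4}{9}-\frac49x^2Z_1-\frac{4Z_3}{135}\\
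&-\frac83\aleph_3-4ix\aleph_2-\frac49(2-3x^2)\aleph_1-\frac29ix\aleph_0 .
\end{aligned}\tag{C.7}
$$
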